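# Which sub-Riemannian Brownian motions can be maximally coupled by isometries?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Neel used a random isometry to construct maximal couplings of Brownian motions started on one vertical fiber of a Heisenberg group, SU(2), SL(2,ℝ) or its universal cover. We replace this list by a necessary and sufficient condition, valid for any two points of any complete, stochastically complete sub-Riemannian manifold. In Carnot groups of every step, we determine all pairs of points whose maximal coupling time is the hitting time of a fixed set. We also classify the Carnot groups on which the Luo–Neel theorem holds. This gives new examples of corank 2, 3, 6 and 7, and shows that their same-fiber hypothesis is necessary. Finally, we prove their conjecture on the sharp coupling rate for SL(2,ℝ) and SU(2).

## 1. Introduction

### 1.1 Definitions

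Let $M$ be a connected, complete sub-Riemannian manifold with a smooth positive measure $\mu$. Brownian motion is the diffusion generated by $L=\frac12\operatorname{div}_\mu\nabla_{\mathcal H}$, and we assume that it does not explode. Isometries are required to preserve $\mu$. This is automatic for the Popp measure of an equiregular structure [CL].

Fix points $q\ne\tilde q$. Let $\mathrm{TV}(t)$ be the total variation distance between the time-$t$ laws of Brownian motions $B$ from $q$ and $\tilde B$ from $\tilde q$. The coupling time of a coupling is $\tau=\inf\{t:B_s=\tilde B_s\text{ for all }s\ge t\}$. The hitting time of a closed set $F$ is denoted $\sigma_F$.

- A coupling is **maximal** if $\mathbb P(\tau>t)=\mathrm{TV}(t)$ for all $t>0$.
- A coupling is **isometric** if, almost surely on $\{\tau<\infty\}$, some isometry $I$ satisfies $\tilde B_t=I(B_t)$ for all $t\le\tau$. The isometry may depend arbitrarily on the paths and on extra randomness.
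- A closed set $F$ is a **mirror** if $\tau=\sigma_F(B)$ for some maximal coupling.
- A closed set **separates** if $q$ and $\tilde q$ lie in different components of its complement.
- A **swap** is an isometry that exchanges $q$ and $\tilde q$.

### 1.2 Previous results

Maximal couplings exist in great generality [P, SS], but are usually implicit. In the elliptic case, Kuwada [K1, K2] and Banerjee–Kendall [BK] related *Markovian* maximal couplings to reflection symmetry.

On the Heisenberg group, Markovian couplings cannot achieve the optimal rate for points on one fiber. Banerjee, Gordina and Mariano [BGM] achieved this rate with a non-Markovian coupling. Related couplings, not shown to be maximal, were built on SU(2) and SL(2,ℝ) [Be1] and on step-two Carnot groups [Be2, ABBF].

The best result I know on explicit maximal couplings in this setting is the following.

> **Theorem (Luo–Neel [LN, Theorem 1]).** Let $M$ be a possibly non-isotropic Heisenberg group, SU(2), SL(2,ℝ) or its universal cover, and let $q,\tilde q$ lie on one vertical fiber. Then there is a successful isometric maximal coupling. Its coupling time is the hitting time of a hypersurface and satisfies a reflection principle.

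All these spaces have corank one and step two. Luo and Neel ask which manifolds admit such couplings, whether other growth vectors can occur, and what happens for points on different fibers.

For SL(2,ℝ) and SU(2) they prove $\mathrm{TV}(t)\le Ce^{-ct}$ with an unspecified $c$. They conjecture that the sharp bound is linear in the vertical displacement. The exponent for SU(2) is known from [BB].

### 1.3 New results

**Theorem 1.** *Let $S$ be the set of points of $M$ that are fixed by at least one swap. An isometric maximal coupling from $(q,\tilde q)$ exists if and only if $S$ separates.*

*In that case $M\setminus S$ has exactly two components, $S^-\ni q$ and $S^+\ni\tilde q$, and $S$ is their common boundary. Let $x\mapsto I_x$ be any Borel choice of a swap fixing $x\in S$; such a choice exists. Then*

$$
\tilde B_t=\begin{cases}I_{B_{\sigma_S}}(B_t),&t\le\sigma_S,\\ B_t,&t>\sigma_S\end{cases}\tag{1}
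$$

*is a maximal coupling, where any fixed swap is used on $\{\sigma_S=\infty\}$. Moreover,*

$$\mathrm{TV}(t)=\mathbb P(\sigma_S>t)=1-2\,\mathbb P(B_t\in S^+).$$

In particular, an isometric maximal coupling can exist only if there is a mirror. Kuwada's reflection structure is the case in which a single swap fixes all of $S$.

Now let $G=V_1\oplus\dots\oplus V_s$ be a Carnot group in exponential coordinates, with product $*$ and an inner product on $V_1$. After a left translation, any pair has the form $q=-\xi$, $\tilde q=\xi$ with $\xi\neq0$. For $\lambda\in V_2^*$, define the skew map $J_\lambda$ of $V_1$ by $\langle J_\lambda v,v'\rangle=\lambda([v,v'])$.

**Theorem 2.** *In a Carnot group of any step, the pair $(-\xi,\xi)$ has a mirror if and only if one of the following holds.*

*(a) $\xi\in V_1$ is central.*

*(b) $\xi\in V_2$, and some nonzero $\ell\in V_2^*$ satisfies*

$$[v,J_\ell v]=|J_\ell v|^2\,\xi\quad\text{and}\quad[J_\ell v,V_2]=0\qquad\text{for all }v\in V_1.\tag{2}$$

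*In case (b), $\xi$ is central, the hyperplane $\{\ell(x_2)=0\}$ is a mirror, and*

$$\mathrm{TV}(t)=\frac2\pi\int_0^\infty\frac{\sin y}{y}\,\Big(\det\cosh\big(\tfrac{ty}{2}\sqrt{-J_\ell^2}\,\big)\Big)^{-1/2}dy.\tag{3}$$

Thus points on different fibers of a Heisenberg group never have a mirror. In the Engel group, no pair has one.

Call a pair *vertical* if it lies in one coset of $[G,G]$. Following Barilari and Rizzi [BR], a step-two group is of *generalized H-type* if $J_z^2=-|z|^2A^2$ for all $z\in V_2\cong V_2^*$. Here $V_2$ carries some inner product and $A\ge0$ is a fixed symmetric map of $V_1$. This class contains all corank-one groups and all H-type groups.

**Theorem 3.** *Let $G$ be a nonabelian Carnot group, and put $m=\dim V_2$.*

*(a) Every vertical pair has a mirror if and only if $G$ is of generalized H-type.*

*(b) Every vertical pair has an isometric maximal coupling if and only if $G$ is of generalized H-type and either $m\le3$, or $m\in\{6,7\}$ and $\operatorname{rank}A=8$.*

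These couplings are successful, by (3). So part (b) is the complete list of Carnot groups on which the Luo–Neel theorem holds.

**Theorem 4.**

*(a) On the sphere of any complex, quaternionic or octonionic Hopf fibration, the following are equivalent: $q,\tilde q$ lie on one fiber; they have an isometric maximal coupling; they have a mirror.*

*(b) On the complex and quaternionic anti-de Sitter fibrations, every pair on one fiber has an isometric maximal coupling.*

*(c) On SL(2,ℝ) and its universal cover, no pair on different fibers has one.*

*(d) For every $k\ge1$, there are pairs of points of step $2k$ that have one.*

For the last result we use the normalization of [LN]. Fibers have length $4\pi$, $Z$ is the unit vertical field, $P_t=e^{tL}$, and the vertical displacement is $2a$ with $0<a\le\pi$.

**Theorem 5.** *For two points on one fiber of SL(2,ℝ), and all $t>0$,*

$$\mathrm{TV}(t)\le2\Big(1+\frac8{\pi t}\Big)\sin\frac a2\;e^{-t/8},\qquad\|ZP_t\|_{L^\infty\to L^\infty}\le\Big(1+\frac8{\pi t}\Big)e^{-t/8}.$$

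*In both inequalities the ratio of the two sides tends to $1$ as $t\to\infty$, uniformly in $a$.*

*On $\mathrm{SU}(2)=S^3\subset\mathbb R^4$, uniformly over all pairs and all $t\ge1$,*

$$\mathrm{TV}(t)=\frac8{3\pi}\,|q-\tilde q|\,e^{-t/4}\big(1+O(e^{-t/4})\big).$$

*For points on one fiber, $|q-\tilde q|=2\sin(a/2)$.*

## 2. The maximal coupling time

We use two standard facts, which follow from Hörmander's theorem and the Stroock–Varadhan support theorem.

- **(F1)** The heat kernel $p_t$ is smooth, positive and symmetric. Moreover, $p_t(x,x)$ is nonincreasing in $t$, and $p_t(x,y)\to0$ as $t\to0$ when $x\ne y$.
- **(F2)** Let $D$ be open and connected, and let $O\subset D$ be open and nonempty. For $x\in D$ and $t>0$, we have $\mathbb P_x(B[0,t]\subset D,\ B_t\in O)>0$.

Put

$$u(t,x)=p_t(q,x)-p_t(\tilde q,x),\qquad\sigma=\inf\{t>0:u(t,B_t)=0\},$$

$$N=\{x:u(t,x)=0\text{ for all }t>0\}.$$

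By (F1), $u(t,q)>0>u(t,\tilde q)$ for small $t$. So the closed set $N$ contains neither $q$ nor $\tilde q$.

The next lemma is a diffusion version of Pitman's construction [P]; compare [BK]. It provides a maximal coupling for every pair of points. I include the proof for completeness.

**Lemma 6.**

*(a) We have $\mathbb P_q(B_t\in dx,\sigma>t)=u_+(t,x)\mu(dx)$ and $\mathbb P_{\tilde q}(B_t\in dx,\sigma>t)=u_-(t,x)\mu(dx)$.*

*(b) The law of $(\sigma,B_\sigma)$ on $\{\sigma<\infty\}$ is the same under $\mathbb P_q$ and $\mathbb P_{\tilde q}$.*

*(c) Maximal couplings exist, and in each of them $\tau=\sigma(B)=\sigma(\tilde B)$ almost surely.*

*Proof.* (a) The ratio $R_t=p_t(\tilde q,B_t)/p_t(q,B_t)$ is the density of $\mathbb P_{\tilde q}$ with respect to $\mathbb P_q$ on the σ-field $\mathcal T_t$ generated by $(B_s)_{s\ge t}$. It is therefore a positive continuous $\mathbb P_q$-martingale in the parameter $1/t$.

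As $t\to0$, we have $\mathbb E_q(R_t\wedge1)=1-\mathrm{TV}(t)\to0$. Hence $R_{0+}=0$ and $\sigma>0$ almost surely. Start the martingale at time $t$ and stop it on reaching $[1,\infty)$. Optional stopping gives

$$\mathbb P_q(\sigma\le t\mid\mathcal T_t)=\mathbb P_q\Big(\sup_{s\le t}R_s\ge1\,\Big|\,\mathcal T_t\Big)=R_t\wedge1.$$

This proves the first formula. The second follows by symmetry.

(b) Let $f\in C_c^\infty((0,\infty)\times M)$. By Dynkin's formula and (a),

$$(\mathbb E_q-\mathbb E_{\tilde q})[f(\sigma,B_\sigma);\sigma<\infty]=\iint(u_+-u_-)(\partial_t+L)f\,d\mu\,dt.$$

The right side vanishes because $u$ solves the heat equation.

(c) Sample $(\sigma,B_\sigma)$ from the common law, allowing the value $\sigma=\infty$. Sample the two stopped paths from their conditional laws, and continue both by one Brownian motion. This coupling has $\tau\le\sigma$, and $\mathbb P(\sigma>t)=\mathrm{TV}(t)$ by (a). So it is maximal.

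Now take any maximal coupling. The measures $\mathbb P(B_t\in\cdot\,,\tau>t)$ and $\mathbb P(\tilde B_t\in\cdot\,,\tau>t)$ each have mass $\mathrm{TV}(t)$, and their difference is $u\mu$. They must therefore be $u_+\mu$ and $u_-\mu$.

Thus $u(t,B_t)>0>u(t,\tilde B_t)$ for all rational $t\in(0,\tau)$. By continuity, $u(\tau,B_\tau)=0$ when $\tau<\infty$. Hence $\sigma(B)\le\tau$ and $\sigma(\tilde B)\le\tau$. The three times have the same law, so they are equal. ∎

**Lemma 7.**

*(a) A closed set $F\subset N$ separates if and only if $B_\sigma\in F$ almost surely on $\{\sigma<\infty\}$. In that case $\sigma=\sigma_F$ under both $\mathbb P_q$ and $\mathbb P_{\tilde q}$.*

*(b) A mirror exists if and only if $N$ separates.*

*Proof.* (a) Suppose that $F$ separates, and take a maximal coupling. On $\{\tau<\infty\}$, the two paths up to time $\tau$ connect $q$ to $\tilde q$, so one of them meets $F$. Neither meets $N$ before $\tau=\sigma$. Hence $B_\sigma\in F$.

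Conversely, suppose that $B_\sigma\in F$ almost surely on $\{\sigma<\infty\}$. By Lemma 6(b) this holds under both laws, so $\sigma=\sigma_F$ under both. Suppose $q$ and $\tilde q$ were in one component of $M\setminus F$. By (F2) and Lemma 6(a), $u_-(t,\cdot)\mu$ would then charge every neighborhood of $q$. This contradicts $u(t,q)>0$ for small $t$.

(b) If $N$ separates, it is a mirror by (a). Conversely, let $F$ be a mirror. Then $\sigma_F=\sigma>0$ under $\mathbb P_q$, so $q$ lies in a component $D$ of $M\setminus F$.

By (F2) and Lemma 6(a), the support of $u_+(t,\cdot)\mu$ is $\overline D$ for every $t$. So $u\ge0$ on $\overline D$ and $u\le0$ elsewhere. It follows that $\partial\overline D\subset N$ and $\tilde q\notin\overline D$. Hence $N$ separates. ∎

## 3. Proof of Theorem 1

The isometry group is locally compact and acts properly, by Arzelà–Ascoli. Isometries that preserve a smooth measure are smooth [CL]. A locally compact effective group of diffeomorphisms is a Lie group acting smoothly [MZ]. Finally, a proper smooth action preserves some complete Riemannian metric [Ka].

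Let $\rho$ be the distance of such a metric, and define

$$E=\{\rho(q,\cdot)=\rho(\tilde q,\cdot)\},\quad E^-=\{\rho(q,\cdot)<\rho(\tilde q,\cdot)\},\quad E^+=\{\rho(q,\cdot)>\rho(\tilde q,\cdot)\}.$$

Let $o\in E$ be the midpoint of a minimizing $\rho$-geodesic from $\tilde q$ to $q$.

**Lemma 8.**

*(a) The sets $E^\pm$ are connected and have boundary $E$. Consequently, no proper closed subset of $E$ separates.*

*(b) $\mu(E)=0$.*

*(c) An isometry $I$ with $Iq=\tilde q$ and $I^{-1}o\in E$ is a swap.*

*Proof.* (a) Let $x\in E^-\cup E$, and let $y\ne x$ lie on a minimizing geodesic from $x$ to $q$. Then

$$\rho(\tilde q,y)\ge\rho(\tilde q,x)-\rho(x,y)\ge\rho(q,y).$$

Equality throughout would give geodesics of equal length from $x$ to $q$ and to $\tilde q$ with a common initial segment. This is impossible, so $y\in E^-$. The same argument applies to $E^+$. In particular, $E^-\cup\{x\}\cup E^+$ is connected for every $x\in E$.

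(b) Remove the null set consisting of $q$, $\tilde q$ and their cut loci. At the remaining points of $E$, the two distance functions are smooth. Their gradients differ, since otherwise the two minimizing geodesics would coincide. So the remaining part of $E$ is a smooth hypersurface.

(c) We have $\rho(I\tilde q,\tilde q)=\rho(\tilde q,q)$ and

$$\rho(I\tilde q,o)=\rho(\tilde q,I^{-1}o)=\rho(q,I^{-1}o)=\rho(\tilde q,o).$$

So the chosen geodesic from $\tilde q$ to $o$, followed by a minimizing geodesic from $o$ to $I\tilde q$, is minimizing. It therefore has no corner, and it ends at $q$. ∎

Let $S_0$ be the set of points fixed by some isometry that takes $q$ to $\tilde q$. These isometries form a compact set, as do the swaps. So $S$ and $S_0$ are closed. Invariance of $p_t$ and $\rho$ gives

$$S\subset S_0\subset N\cap E.$$

### Sufficiency

Suppose that $S$ separates. By Lemmas 7 and 8, we have $S=E$, $S^\pm=E^\pm$ and $\sigma=\sigma_S$. The set of pairs $(x,I)$ with $I$ a swap fixing $x$ is closed and has compact sections. So it admits a Borel selection $x\mapsto I_x$.

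The following averaging argument extends the conditioning argument of [LN]. Let $K$ be the compact group of isometries fixing both $q$ and $\tilde q$. Let $Q(s,x)$ be the conditional law under $\mathbb P_q$ of the path stopped at $\sigma$, given $(\sigma,B_\sigma)=(s,x)$.

The group $K$ preserves $\mathbb P_q$ and $\sigma$. So for each $k\in K$, the kernel $k_*^{-1}Q(s,kx)$ is another version of this conditional law. Averaging over Haar measure, we may assume that

$$Q(s,kx)=k_*Q(s,x)\qquad\text{for all }s,x,k.$$

Fix a swap $\iota$. It carries $\mathbb P_q$ to $\mathbb P_{\tilde q}$ and preserves $\sigma$. So $\tilde Q(s,x)=\iota_*Q(s,\iota^{-1}x)$ is the corresponding conditional law under $\mathbb P_{\tilde q}$. Since $\iota^{-1}I_x\in K$ and $I_xx=x$,

$$(I_x)_*Q(s,x)=\iota_*Q(s,\iota^{-1}I_xx)=\tilde Q(s,x).$$

Together with Lemma 6(b), this shows that the process (1), stopped at $\sigma$, has the correct law on $\{\sigma<\infty\}$. On $\{\sigma=\infty\}$ the same follows by applying $\iota$.

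By the strong Markov property, $\tilde B$ is a Brownian motion from $\tilde q$. The coupling is maximal by Lemma 6(a). Finally, $\iota$ exchanges $S^+$ and $S^-$, and $\mu(S)=0$. Hence

$$\mathrm{TV}(t)=\mathbb P_q(B_t\in S^-)-\mathbb P_{\tilde q}(B_t\in S^-)=1-2\,\mathbb P_q(B_t\in S^+).$$

### Necessity

Take an isometric maximal coupling. On $\{\tau<\infty\}$, its isometry sends $q$ to $\tilde q$ and fixes $B_\tau$. So $B_\tau\in S_0$. By Lemma 7, $S_0$ separates, and hence $S_0=E$. Before $\tau$, the path $B$ stays in $E^-$ and $\tilde B$ stays in $E^+$. Since $o\in S_0$, Lemma 8(c) gives a swap $\iota$.

Fix $x\in E$. We must find a swap that fixes $x$. Let $(y_i)$ be a dense sequence in $E^-$, and let $O_n$ be the open $\rho$-ball of radius $1/n$ about $x$. This ball meets both $E^-$ and $E^+$. By (F2), the following events occur together with positive probability:

- $B[0,n+1]\subset E^-$, and $\rho(B_i,y_i)<1/n$ for $i=1,\dots,n$;
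- $B[n+1,n+2]\subset O_n$ and $B_{n+2}\in E^+$.

When they occur, $n+1<\tau<n+2$ and $B_\tau\in O_n$. So there is an isometry $I_n$ with $I_nq=\tilde q$ that fixes a point of $O_n$. For each $i\le n$, it maps a point within $1/n$ of $y_i$ into $E^+$. A subsequential limit $I$ satisfies

$$Iq=\tilde q,\qquad Ix=x,\qquad I\big(\overline{E^-}\big)\subset\overline{E^+}.$$

The isometry $k=\iota I$ fixes $q$, so it preserves the probability measure $p_1(q,\cdot)\mu$. It also maps $\overline{E^-}$ into itself. Therefore the open set $E^-\setminus k(\overline{E^-})$ is null, and hence empty.

Thus $I(\overline{E^-})=\overline{E^+}$, and taking boundaries gives $I(E)=E$. By Lemma 8(c), $I$ is a swap. So $S=E$, which separates. ∎

## 4. Proof of Theorem 2

Write $p_t(x,y)=h_t((-x)*y)$ and $h=h_1$. The functions $h_t$ are positive, Schwartz and even. They satisfy $h_t=t^{-Q/2}h\circ\delta_{1/\sqrt t}$, where $\delta$ denotes the dilations and $Q$ the homogeneous dimension [FS].

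Give the coordinates on $V_k$ weight $k$. Let $T_k$ be the weight-$k$ part of the Taylor series of $h$ at $0$. Since $h$ is even, every monomial of $T_k$ has an even number of factors.

The form $c=-\operatorname{Hess}h(0)$ is positive definite. Indeed, $h(x)=\int h_{1/2}(y)h_{1/2}((-x)*y)\,dy$ gives $c(v,v)=\|\hat vh_{1/2}\|_2^2>0$ for $v\neq0$, where $\hat v$ is the right-invariant field.

Let $(e_i)$ be an orthonormal basis of $V_1$. The left-invariant fields are

$$X_v(x)=v+\tfrac12[x,v]+\tfrac1{12}[x,[x,v]]+\cdots,\qquad X_i=X_{e_i}.$$

### 4.1 Sufficiency

Let $j=1$ in case (a) and $j=2$ in case (b). In case (a), put $\ell=\langle\xi,\cdot\rangle/|\xi|^2$. In case (b), applying $\ell$ to the first identity in (2) gives $\ell(\xi)=1$. Define the linear reflection $r(x)=x-2\ell(x_j)\xi$. We claim that

$$\xi\text{ is central and }h_t\circ r=h_t.\tag{4}$$

In case (a), $\mathbb R\xi$ is a Euclidean direct factor, and (4) is clear.

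In case (b), write $J=J_\ell$. If $\lambda(\xi)=0$, then $\langle J_\lambda v,Jv\rangle=\lambda([v,Jv])=0$ for all $v$. Hence

$$J_\lambda J+JJ_\lambda=0\qquad\text{whenever }\lambda(\xi)=0.\tag{5}$$

Consequently, for every $\lambda\in V_2^*$, we have $J_{\lambda\circ r}^2=J_\lambda^2$, and $J_\lambda$ preserves both $U=\ker J$ and $W=JV_1=U^\perp$. So $[U,W]=0$. By (2) and the Jacobi identity, $[W,W]$ is central. It contains $\xi$.

Brownian motion from $0$ is therefore the sum, in exponential coordinates, of independent Brownian motions in the commuting subgroups generated by $U$ and by $W$. The map $r$ fixes the first subgroup pointwise, because $\ell([U,U])=0$.

The second process is $(w_t,z_t)$, where $w$ is Brownian motion in $W$ and $z_t=\frac12\int_0^t[w,dw]$. Put $\Theta=\frac t2\sqrt{-J_\lambda^2}$ on $W$. Lévy's area formula (see [G]) states that

$$\mathbb E[e^{i\lambda(z_t)}\mid w_t=v]=\det\Big(\frac{\Theta}{\sinh\Theta}\Big)^{1/2}\exp\Big(-\frac{\langle(\Theta\coth\Theta-1)v,v\rangle}{2t}\Big).$$

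This is unchanged when $\lambda$ is replaced by $\lambda\circ r$, which proves (4).

By (4), the separating hyperplane $\{\ell(x_j)=0\}$ lies in $N$. It is a mirror by Lemma 7. In case (b) it follows that

$$\mathrm{TV}(t)=\mathbb P(\ell(z_t)<1)-\mathbb P(\ell(z_t)<-1).$$

Since $\mathbb Ee^{i\lambda(z_t)}=(\det\cosh\Theta)^{-1/2}$, Fourier inversion gives (3).

### 4.2 A vector field that annihilates the heat kernel

**Lemma 9.** *Let $j\ge2$ and let $\xi\in V_j$ be central. Let $\zeta$ be a homogeneous polynomial of weight $j$ with $\partial_\xi\zeta=1$. Suppose that $h_t(x+\xi)=h_t(x-\xi)$ whenever $\zeta(x)=0$ and $t>0$. Then $Yh=0$, where*

$$Y=\sum_i\theta_i\,(X_i-\theta_i\partial_\xi),\qquad\theta_i=X_i\zeta.$$

*Proof.* Use the coordinates $(y,\zeta)\in(G/\mathbb R\xi)\times\mathbb R$, in which $\partial_\zeta=\partial_\xi$. Applying dilations to the hypothesis shows that $h_t$ is even in $\zeta$.

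Because $\xi$ is central, the functions $\theta_i$ and the fields $X_i'=X_i-\theta_i\partial_\zeta$ involve only $y$. With $b=\sum_iX_i'\theta_i$, we have

$$2L=\sum_i(X_i')^2+\sum_i\theta_i^2\,\partial_\zeta^2+(2Y+b)\partial_\zeta.$$

The part of the heat equation that is odd in $\zeta$ reads $\partial_\zeta(2Y+b)h=0$. The function $(2Y+b)h$ is Schwartz, so it vanishes.

The polynomial $b$ has weight $j-2$. The field $Y$ raises weights by $j-2$ and kills constants. So the weight-$(j-2)$ Taylor term of $(2Y+b)h$ is $b\,h(0)$. Hence $b=0$ and $Yh=0$. ∎

### 4.3 Necessity

Suppose that $(-\xi,\xi)$ has a mirror, so that $N$ separates. Let $j$ be the least index with $\xi_j\ne0$.

**Step 1: $N$ is a polynomial graph.** For $x\in N$, scaling gives $h(\delta_\varepsilon(\xi*x))=h(\delta_\varepsilon((-\xi)*x))$ for all $\varepsilon>0$. Comparing the coefficients of $\varepsilon^{2j}$, we find that

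$$D(x):=T_{2j}(\xi*x)-T_{2j}((-\xi)*x)$$

vanishes on $N$.

The polynomial $T_{2j}(\xi*x)$ is jointly homogeneous of weight $2j$ in $(\xi,x)$, and its terms free of $\xi$ cancel in $D$. So $D$ has weight at most $j$ in $x$. Its weight-$j$ part is $2\frac d{ds}\big|_{s=0}T_{2j}((s\xi_j)*x)$. At $x=\xi_j$ this equals $-2c(\xi_j,\xi_j)\neq0$.

Thus $D$ is a nonzero linear function of $x_j$ plus a polynomial in $x_1,\dots,x_{j-1}$. Its zero set is a graph over a hyperplane. No proper closed subset of such a graph separates, so $N=\{D=0\}$.

For $k\ge j$, let $G_k$ be the quotient of $G$ by the layers above $V_k$. The set $N$ is a union of fibers of $G\to G_k$, and the heat kernel of $G_k$ is obtained by integrating over these fibers.

So the image of $N$, which is a separating graph, lies in the set $N$ of the image pair in $G_k$. The preceding argument, applied in $G_k$, shows that these two sets are equal. We may therefore compute $N$ in any $G_k$ with $k\ge j$. Below, $h$, $T_k$ and $c$ refer to the quotient in use.

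In $G_j$ the vector $\xi_j$ is central, and $T_{2j}$ is at most quadratic in $x_j$. So $D=2\partial_{\xi_j}T_{2j}$, which is odd and homogeneous of weight $j$. Hence $N=\{\zeta=0\}$, where

$$\zeta=\ell(x_j)+\Psi(x_1,\dots,x_{j-1}),\qquad\ell=\frac{c(\xi_j,\cdot)}{c(\xi_j,\xi_j)}\Big|_{V_j},\tag{6}$$

and every monomial of $\Psi$ has weight $j$ and at least three factors. In particular, $\Psi=0$ if $j\le2$.

**Step 2: $j\le2$.** Suppose that $j\ge3$, and apply Lemma 9 in $G_j$. Since $d\Psi=O(|x|^2)$ in the Euclidean sense,

$$Y(x)=\Lambda x+O(|x|^2),\qquad\Lambda x=\tfrac12\sum_i\ell([x_{j-1},e_i])\,e_i.$$

We have $\Lambda\ne0$ because $[V_{j-1},V_1]=V_j$. We have $\Lambda^2=0$ because $j-1\ne1$.

The quadratic terms of $Yh=0$ give $c(x,\Lambda x)=0$, so $\Lambda$ is skew for $c$. Then $c(\Lambda x,\Lambda x)=-c(x,\Lambda^2x)=0$ for all $x$, a contradiction.

Hence $j\le2$ and $N=\{\ell(x_j)=0\}$.

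**Step 3: $\xi_j$ is central and $\xi_{j+1}=0$.** In $G_{j+1}$ we have

$$(\pm\xi)*x=x\pm\xi_j\pm\eta(x),\qquad\eta(x)=\xi_{j+1}+\tfrac12[\xi_j,x_1]\in V_{j+1}.$$

By evenness, the terms of $T_{2j+2}$ that contain $x_{j+1}$ are $-\frac12c(x_{j+1},x_{j+1})$ and, when $j=2$, terms linear in $x_3$ and cubic in $x_1$.

So the difference $T_{2j+2}(\xi*x)-T_{2j+2}((-\xi)*x)$ depends on $x_{j+1}$ only through the term $-2c(\eta(x),x_{j+1})$. This difference vanishes on $N$, where $x_{j+1}$ is unconstrained. Hence $\eta=0$ on $N$.

Taking $x=0$ gives $\xi_{j+1}=0$. It then follows that $[\xi_j,V_1]=0$; when $j=1$, use $V_1=\ker\ell\oplus\mathbb R\xi_1$. Therefore $\xi_j$ is central in $G$.

**Step 4: if $j=2$, then (2) holds for $\xi_2$.** Apply Lemma 9 in $G_3$ with $\zeta=\ell(x_2)$, and write $J=J_\ell$. Then $\theta_i=\frac12\langle Jx_1,e_i\rangle$, so

$$2Y(x)=Jx_1+\tfrac12\big([x,Jx_1]-|Jx_1|^2\xi_2\big)+\tfrac1{12}[x,[x,Jx_1]].$$

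Since $h$ is even, the part of $Y$ with even coefficients annihilates $h$ by itself. Up to a constant factor, this part is

$$Y'(x)=\big([x_1,Jx_1]-|Jx_1|^2\xi_2\big)+[x_2,Jx_1]\in V_2\oplus V_3.$$

The flow lines of $Y'$ lie in level sets of $h$. They are bounded, because $h$ is positive and tends to $0$ at infinity.

Along a flow line, $x_1$ is constant, so $x_2$ has constant velocity. This velocity must vanish. Then $x_3$ has constant velocity, which must also vanish. These are the two identities in (2).

**Step 5: $\xi=\xi_j$.** By Steps 3 and 4, the vector $\xi_j$ satisfies (a) or (b). So (4) holds with $\xi_j$ in place of $\xi$.

Suppose that $k>j$ is least with $\xi_k\ne0$. In $G_k$, the image $\xi_j+\xi_k$ of $\xi$ is central. For $x\in\mathbb R\xi_k\subset N$,

$$h(x+\xi_j+\xi_k)=h(x-\xi_j-\xi_k)=h(x+\xi_j-\xi_k).$$

Thus $s\mapsto h(\xi_j+s\xi_k)$ is periodic. It is also positive and tends to $0$, a contradiction. This proves Theorem 2. ∎

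## 5. Proof of Theorem 3

### Part (a)

Suppose that all vertical pairs have mirrors. Theorem 2 forces $V_3=0$. Give $V_2$ the inner product $c$. By (5) and (6), $J_z$ and $J_w$ anticommute whenever $z\perp w$.

For unit vectors $z,w$, apply this to $z+w$ and $z-w$. It gives $J_z^2=J_w^2$, so $G$ is of generalized H-type.

Conversely, let $G$ be of generalized H-type and put $\ell=\langle\xi,\cdot\rangle/|\xi|^2$. Polarization gives (5). So $[v,J_\ell v]\in\mathbb R\xi$, and applying $\ell$ gives (2). ∎

### Part (b)

We use standard facts about Clifford modules and octonions [H]. The automorphism groups of H-type algebras were determined by Riehm [R], but the argument below is direct.

**Lemma 10.** *Let $\mathbb F\in\{\mathbb C,\mathbb H,\mathbb O\}$, and let $V\subset\operatorname{Im}\mathbb F$ be a subspace of codimension at most one. Let $w,\xi\in V$ be orthogonal, with $\xi\neq0$. Then some automorphism $\gamma$ of $\mathbb F$ satisfies $\gamma V=V$, $\gamma w=w$ and $\gamma\xi=-\xi$.*

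*Proof.* For $\mathbb C$, use conjugation. Otherwise $\dim V\geq2$, and we may assume $|w|=1$. Let $e$, possibly zero, span the orthogonal complement of $V$ in $\operatorname{Im}\mathbb F$.

For $\mathbb H$, put $\mathbb B=\operatorname{span}(1,w)$. For $\mathbb O$, choose a unit vector $v$ orthogonal to $1,w,\xi,w\xi,e,we$, and put $\mathbb B=\operatorname{span}(1,w,v,wv)$.

In both cases $\mathbb B$ is a subalgebra of half the dimension, orthogonal to $\xi$ and $e$. By Cayley–Dickson doubling, the map equal to $1$ on $\mathbb B$ and $-1$ on $\mathbb B^\perp$ is an automorphism. It has the required properties. ∎

By part (a) and Theorem 1, we may assume that $G$ is of generalized H-type.

Every isometry of a Carnot group is a left translation composed with an isometric automorphism [LO]. These automorphisms are the pairs $k=(k_1,k_2)\in O(V_1)\times O(V_2)$ with $k_1J_zk_1^{-1}=J_{k_2z}$. Orthogonality of $k_2$ follows from $\operatorname{tr}J_z^2=-|z|^2\operatorname{tr}A^2$.

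The swaps of $(-\xi,\xi)$ are exactly the isometric automorphisms with $k\xi=-\xi$. Also, $S\subset N=V_1\oplus\xi^\perp$. By Theorem 1, all vertical pairs have isometric maximal couplings if and only if the following holds.

> **(T)** For all $v\in V_1$ and all orthogonal $w,\xi\in V_2$, some isometric automorphism fixes $v$ and $w$ and sends $\xi$ to $-\xi$.

The space $(\ker A)^\perp$ is an orthogonal sum of irreducible submodules for the maps $J_z$. We can choose them so that on each one, $A$ is a scalar $\alpha>0$ and $z\mapsto J_z/\alpha$ is a Clifford action.

**The listed groups satisfy (T).** Take $\mathbb F=\mathbb C$ for $m=1$, $\mathbb F=\mathbb H$ for $m=2,3$, and $\mathbb F=\mathbb O$ for $m=6,7$. Embed $V_2$ isometrically in $\operatorname{Im}\mathbb F$. Each irreducible summand is then isometric to $\mathbb F$, with $J_zx=\pm\alpha zx$.

Property (T) for a given $v$, and all $w,\xi$, depends only on the orbit of $v$. We can move $v$ so that its component in every summand is real:

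- For $m\le3$, multiply each summand on the right by a suitable unit scalar.
- For $m=6,7$, there is only one summand. The group $\mathrm{Spin}(m)$ acts by isometric automorphisms and is transitive on its unit sphere.

Now let the map $\gamma$ of Lemma 10 act on $V_2$ and on every summand, and extend it by the identity on $\ker A$. This automorphism proves (T).

**No other group satisfies (T).** Assume (T) and $m\ge4$. Two unit vectors of $V_2$ can be written as $w\pm\xi$ with $w\perp\xi$. So the stabilizer of any $v\in V_1$ is transitive on the unit sphere of $V_2$.

This stabilizer preserves the 3-form $\phi_v$ obtained by alternating $\langle J_{z_1}J_{z_2}J_{z_3}v,v\rangle$. Therefore

$$|\phi_v(z,\cdot,\cdot)|\text{ is the same for all unit vectors }z.\tag{7}$$

Fix an orthonormal basis of $V_2$, indexed by $1,\dots,m$. For a triple $I=\{i<j<k\}$, put $J_I=J_iJ_jJ_k$. The coefficients of $\phi_v$ are the numbers $\langle J_Iv,v\rangle$.

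Each $J_I$ is symmetric, with square $A^6$. The maps $J_I$ and $J_{I'}$ commute if $|I\cap I'|$ is odd, and anticommute if it is even.

Let $\mathcal L$ be the set of those lines of the Fano plane

$$123,\quad145,\quad246,\quad356,\quad167,\quad257,\quad347$$

that are contained in $\{1,\dots,m\}$. Any two lines meet in one point. Every triple not in $\mathcal L$ meets some member of $\mathcal L$ in an even number of points:

- For $m=4,5$, this is immediate.
- For $m=6$, the four intersection sizes add up to $6$. If all are odd, one of them is $3$.
- For $m\ge7$, take the line through two of its points if it has at least two points in $\{1,\dots,7\}$. Otherwise take a line that misses it.

In one summand, choose a common eigenvector $v$ of the maps $J_I$, $I\in\mathcal L$, with $\alpha^3|v|^2=1$. The coefficients of $\phi_v$ are $\pm1$ on $\mathcal L$. By anticommutation, all other coefficients vanish.

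By (7), every index lies on the same number of members of $\mathcal L$. This fails for $m=4$, $m=5$ and $m\ge8$.

Now let $m\in\{6,7\}$, and suppose there is a second summand. Choose such a vector $v'$ in it. Let $\mathcal A\subset\mathcal L$ be the set of lines on which $\phi_v$ and $\phi_{v'}$ have the same sign.

Replacing $v'$ by $J_1v'$, rescaled, reverses exactly the signs on the lines that miss $1$. So we may assume that $\mathcal A$ is neither empty nor all of $\mathcal L$.

The form $\phi_{v+v'}=\phi_v+\phi_{v'}$ has coefficients $\pm2$ on $\mathcal A$ and $0$ elsewhere. By (7), every index lies on the same number $n$ of members of $\mathcal A$. Hence $3|\mathcal A|=mn$.

For $m=7$ this is impossible, since $0<|\mathcal A|<7$. For $m=6$ it forces $\mathcal A$ to consist of two disjoint lines, which do not exist. So there is only one summand, and $\operatorname{rank}A=8$. ∎

## 6. Proof of Theorem 4

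Let $\mathbb F\in\{\mathbb C,\mathbb H\}$ and $n\ge1$, and consider

$$M_\pm=\{(x_0,x')\in\mathbb F\oplus\mathbb F^n:|x_0|^2\pm|x'|^2=1\}.$$

Here $M_+$ is the Hopf sphere and $M_-$ is the anti-de Sitter space. For $M_+$ we also allow $\mathbb F=\mathbb O$ with $n=1$. The fibers are the intersections with $\mathbb F$-lines. The horizontal spaces are their orthogonal complements, with the metric induced, up to sign, by the defining quadratic form.

These spaces are homogeneous, and automorphisms of $\mathbb F$ act coordinatewise by isometries. There is also a group of linear isometries that preserves $\mathbb F$ and $\mathbb F^n$ and is transitive on the product of their unit spheres. It is $U(1)\times U(n)$, $Sp(1)\times Sp(n)$ or $\mathrm{Spin}(8)$, respectively [GWZ, H].

**Pairs on one fiber.** We may assume that $q,\tilde q\in\mathbb F\oplus0$. Put $\xi=\tilde q-q$, and let $x\in M_\pm$ satisfy $\langle x_0,\xi\rangle=0$, where the inner product is the real one.

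Choose a unit vector $\nu\in\mathbb F$ orthogonal to $\xi$, with $q+\tilde q\in\mathbb R\nu$. After applying the group above, we may assume that $\nu=1$ and that $x'$ has real coordinates.

Now $\xi$ is imaginary and orthogonal to $w=\operatorname{Im}x_0$. The automorphism of Lemma 10 is a swap that fixes $x$. So $S$ contains the separating set $\{\langle x_0,\xi\rangle=0\}$, and Theorem 1 applies. This proves (b) and the forward implications in (a).

**A mirror on $M_+$ forces a common fiber.** Put $d=\dim_{\mathbb R}\mathbb F$. The fibers are great spheres $S^{d-1}$. So $2L=\Delta-\Delta_V$, where the round Laplacian $\Delta$ commutes with the fiber Laplacian $\Delta_V$ [BBB].

On spherical harmonics of degree $k$, we have $-\Delta=k(k+dn+d-2)$. We also have $-\Delta_V\le k(k+d-2)$, since their restrictions to fibers are polynomials of degree at most $k$. Hence $-2L\ge kdn$ there.

It follows that the first two nonzero eigenvalues of $-2L$ are $dn$ and $2dn$. The first eigenspace consists of the linear functions. The second consists of the harmonic quadratics with zero fiber averages. Up to positive constants, their reproducing kernels are

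$$\langle q,x\rangle\qquad\text{and}\qquad\langle q,x\rangle^2-\tfrac1d|\Pi_qx|^2,$$

where $\Pi_q$ is the orthogonal projection onto the $\mathbb F$-line through $q$. The second kernel is the zonal harmonic of degree two minus its average over the fiber of $q$.

For $x\in N$, every spectral component of $u(\cdot,x)$ vanishes. Thus $x\perp q-\tilde q$ and $|\Pi_qx|=|\Pi_{\tilde q}x|$.

If $N$ separates, it must be the whole great sphere orthogonal to $q-\tilde q$. Since $d\ge2$, it then contains a point $x$ of the fiber of $q$. For this point, $|\Pi_{\tilde q}x|=|\Pi_qx|=1$. So $x$ also lies on the fiber of $\tilde q$, which proves (a).

**Part (c).** An isometry preserves the normalized contact form $\vartheta$ up to sign. It therefore preserves the orientation $\vartheta\wedge d\vartheta$ and the fibration by Reeb orbits. So it descends to an isometry of the hyperbolic plane.

Only two isometries of the hyperbolic plane exchange two given distinct points. A lift is determined by the image of $q$, since it carries horizontal lifts to horizontal lifts. So there are at most two swaps.

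Each swap is a nontrivial orientation-preserving isometry of the Riemannian 3-manifold $(M,\rho)$. Its fixed set is a closed submanifold of dimension at most one. Hence $S$ does not separate.

**Part (d).** On $\mathbb C\times\mathbb R$, with $w=x+iy$, take Lebesgue measure and the orthonormal frame

$$\partial_x-|w|^{2k-2}y\,\partial_z,\qquad\partial_y+|w|^{2k-2}x\,\partial_z.$$

Their bracket is $2k|w|^{2k-2}\partial_z$, so the step is $2k$ on the $z$-axis. The space is complete. Its Brownian motion is a planar Brownian motion together with a stochastic integral, so it does not explode.

The maps $(w,z)\mapsto(e^{i\beta}\bar w,-z)$ are swaps of the points $(0,\pm a)$. Their fixed sets cover the plane $\{z=0\}$, so Theorem 1 applies. ∎

## 7. Proof of Theorem 5

### SL(2,ℝ)

Let $r_t$ be the distance of a hyperbolic Brownian motion from its starting point, in curvature $-1$. Put

$$w_t=\tanh^2(r_t/2),\qquad C_t=\int_0^tw_s\,ds,\qquad\varphi_t(\lambda)=\mathbb Ee^{-\lambda^2C_t/2}.$$

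The generator of $w$ is $\mathcal D=\frac12(1-w)^2\partial_w(w\partial_w)$, and $w_t\to1$ almost surely.

By [LN, §§3.1 and 4.1], the vertical coordinate is $z_t$ modulo $4\pi$, where $z_t$ is a centered Gaussian of variance $C_t$ given the radial process. Their reflection principle reads $\mathrm{TV}(t)=\mathbb E\operatorname{sgn}\sin\frac{a-z_t}2$. The Fourier series of the square wave converges boundedly, so

$$\mathrm{TV}(t)=\frac4\pi\sum_{k\ge1\text{ odd}}\frac{\sin(ka/2)}k\,\varphi_t(k/2).\tag{8}$$

**The first term.** Let $H(w)={}_2F_1(\frac12,-\frac12;1;w)$. It decreases on $[0,1]$ from $H(0)=1$ to $H(1)=2/\pi$. The hypergeometric equation gives $\mathcal DH=-\frac18(1-w)H$. So $H(w_t)e^{(t-C_t)/8}$ is a positive local martingale.

The process $e^{(t-C_t)/8}$ increases to a limit $\Gamma$, and Fatou's lemma gives $\mathbb E\Gamma\le\pi/2$. The local martingale is dominated by $\Gamma$, so it is uniformly integrable, and $\mathbb E\Gamma=\pi/2$. Hence

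$$e^{t/8}\varphi_t(1/2)\uparrow\pi/2\qquad\text{as }t\to\infty.\tag{9}$$

**The other terms.** Let $\lambda\ge1$. As in the work of Baudoin and Wang [BW], we use $f=(1-w)^\lambda$. It satisfies $\mathcal Df=\frac12(\lambda^2w-\lambda)f$, so

$$\mathbb E\big[f(w_t)e^{-\lambda^2C_t/2}\big]=e^{-\lambda t/2}.$$

Bernoulli's inequality gives $\lambda w\ge1-f$. Therefore

$$-\partial_t\varphi_t(\lambda)=\tfrac{\lambda^2}2\,\mathbb E\big[w_te^{-\lambda^2C_t/2}\big]\ge\tfrac\lambda2\big(\varphi_t(\lambda)-e^{-\lambda t/2}\big).$$

Integrating, we get $\varphi_t(\lambda)\le g(\lambda t/2)$, where $g(y)=(1+y)e^{-y}$. Since $g$ is decreasing,

$$\sum_{k\ge3\text{ odd}}\varphi_t(k/2)\le\frac2t\int_{t/4}^\infty g=\frac4t\Big(1+\frac t8\Big)e^{-t/4}\le\frac4t\,e^{-t/8}.\tag{10}$$

Combine (8), (9) and (10) with $|\sin(ka/2)|\le k\sin(a/2)$. This gives the stated bound on $\mathrm{TV}(t)$. It also gives $e^{t/8}\,\mathrm{TV}(t)/\sin(a/2)\to2$, uniformly in $a$.

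Finally,

$$2\,\mathrm{TV}(t)=\sup_{\|f\|_\infty\le1}|P_tf(q)-P_tf(\tilde q)|.$$

Dividing by $2a$ and letting $a\to0$ gives the bound on $ZP_t$. Integrating along the fiber gives $\|ZP_t\|_{L^\infty\to L^\infty}\ge\mathrm{TV}(t)/a$ for every $a$. Letting $t\to\infty$ and then $a\to0$ shows that the bound is asymptotically exact.

### SU(2)

The generator in [LN] is one quarter of the generator in Section 6 with $d=2$ and $n=1$. So the first two nonzero eigenvalues of $-L$ are $1/4$ and $1/2$. With respect to the uniform probability measure,

$$u(t,x)=4e^{-t/4}\langle q-\tilde q,x\rangle+\varepsilon_t(x).$$

For $t\ge1$, smoothness of $p_1$ gives

$$\|\varepsilon_t\|_1\le\|\varepsilon_t\|_2\le e^{-(t-1)/2}\|u(1,\cdot)\|_2\le Ce^{-t/2}|q-\tilde q|.$$

The mean of the absolute value of a coordinate on $S^3$ is $4/(3\pi)$. Since $\mathrm{TV}(t)=\frac12\|u(t,\cdot)\|_1$, the result follows. ∎
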